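# Exact scaling of entanglement entropy with the coordination number in the variable-range extended Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how the entanglement entropy $S$ of a block of $M$ qubits in the critical variable-range extended Ising chain depends on the coordination number $Z$, for every decay exponent $\alpha\ge0$. For $\alpha>1$, earlier work proposed $S-S_\infty\sim Z^{-\gamma}$ and fitted $\gamma$ by a quadratic in $\alpha$. We prove that the leading correction is proportional to $Z^{1-\alpha}$ for $1<\alpha<2$, to $Z^{-1}\ln\ln Z$ at $\alpha=2$, and to $Z^{1-\alpha}\ln Z$ for $\alpha>2$. Its amplitude is explicit, is positive for $M=1$, and for each $M$ can vanish only at exceptional values of $\alpha$. For $\alpha<1$ the entropy tends to zero with exponent $\min(1,2-2\alpha)$, up to logarithms that we determine. For $1<\alpha<2$ and large blocks, $S-S_\infty$ converges to a function of $M/Z$, whose leading coefficient we compute and show to be positive. After a quench to the critical point, the correction is of order $Z^{1-\alpha}$, with no logarithm, for all $\alpha>1$.

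## I. Introduction

Quantum chains with couplings decaying as $r^{-\alpha}$ fall into three regimes: strong long-range ($\alpha<1$), weak long-range ($1<\alpha<2$), and effectively short-range ($\alpha>2$) [1]. Free-fermion chains provide solvable examples of each. Their block entropy has mostly been studied at infinite range, as a function of the block size $M$. It can grow logarithmically with a coefficient that depends on $\alpha$ [2–4].

One can also fix $\alpha$ and cut off the couplings at a distance $Z$, the coordination number. Lakkaraju *et al.* [5] asked when such a chain reproduces the two-site entanglement of the infinite-range chain. The work closest to ours is that of Harikrishnan, Sadhukhan and Pal [6], who proposed that the critical block entropy obeys

$$S=S_\infty+\kappa Z^{-\gamma(\alpha)}\qquad(\alpha>1).\tag{1}$$

For $M=1$, a three-point trapezoidal estimate gave them $\gamma=1$, which matched their data at $\alpha=2$. Elsewhere they fitted $\gamma$ numerically by a quadratic in $\alpha$. They reported a similar law after a quench and left the strong long-range regime open. We know of no derivation of the exponent.

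In this work we obtain the large-$Z$ asymptotics for all $M$ and all $\alpha\ge0$, including amplitudes and logarithmic factors. The exponent is piecewise linear:

$$\gamma(\alpha)=\begin{cases}1,&0\le\alpha\le\frac12,\\ 2(1-\alpha),&\frac12\le\alpha\le1,\\ \alpha-1,&\alpha\ge1.\end{cases}\tag{2}$$

A pure power law holds in the ground state only for $1<\alpha<2$. In particular, the $1/Z$ law at $\alpha=2$ misses a divergent factor. Section III A specifies when the amplitude is proved to be nonzero. In the remaining cases our formulas still hold and give upper bounds.

Section II introduces the model and the basic estimates. Section III treats the ground state, Sec. IV treats the quench, and Sec. V concludes. Two longer proofs are in the appendices.

## II. Variable-range extended Ising model

The Hamiltonian is

$$H=-\sum_{n}\sum_{r=1}^{Z}J_r\,\sigma^x_n\sigma^x_{n+r}\prod_{m=n+1}^{n+r-1}\sigma^z_m-\frac h2\sum_n\sigma^z_n,\tag{3}$$

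with $J_r=r^{-\alpha}/A$ and $A=\sum_{r\le Z}r^{-\alpha}$. We take the thermodynamic limit at fixed $Z$, and set $h=2$, the critical value, unless stated otherwise.

The free-fermion solution [5,6] is expressed through $\tilde J_k=\sum_{r\le Z}J_re^{ikr}$ and

$$F_Z(k)=A(1-\tilde J_k)=\sum_{r=1}^Zr^{-\alpha}(1-e^{ikr}),\qquad |k|\le\pi.\tag{4}$$

The dispersion is $\omega_k=2|F_Z|/A$. Since $\operatorname{Re}F_Z\ge1-\cos k$, the Bogoliubov angle $\theta_Z=\arg F_Z$ lies in $(-\pi/2,\pi/2)$ for $k\neq0$. It is odd in $k$. We put $g_Z=e^{i\theta_Z}$. For $\alpha>1$, the symbols $F,\theta,g$ without a subscript refer to $Z=\infty$.

We write $\langle u\rangle=\int_{-\pi}^{\pi}u\,dk/2\pi$ and $u_n=\langle ue^{-ink}\rangle$, and let $T[u]$ be the $M\times M$ matrix $(u_{i-j})$. Logarithms are natural, and $\simeq$ means that the ratio tends to one. Constants $C,c>0$ may depend on $\alpha$, and also on $M$ except in Sec. III C and Appendix A.

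### A. Entropy from the correlation functions

The entropy of $M$ consecutive qubits is [7,8]

$$S=\sum_{j=1}^Mf(\nu_j),\qquad f(\nu)=-\sum_\pm\frac{1\pm\nu}2\ln\frac{1\pm\nu}2,\tag{5}$$

where $\nu_j$ are the singular values of the real matrix $T=T[g_Z]$.

If a unimodular symbol $u$ has a jump, then $\|T[u]\|<1$. Otherwise $u$ would map some nonzero trigonometric polynomial to another. It would then be a bounded rational function of $e^{ik}$, and hence continuous. The symbols $g_Z$ and $g$ jump at $k=0$.

We need two forms of the variation of $S$. First, let $R$ be the matrix that reverses the order of the sites. Then $TR$ is symmetric and $S=\operatorname{tr}f(TR)$. Thus $S$ is real analytic for $\|T\|<1$, and

$$dS=-\sum_{i,j}K_{ij}\,dT_{ij},\qquad K=\operatorname{artanh}(TR)\,R.\tag{6}$$

Second, let $P$ be the projection onto the block in $\ell^2(\mathbb Z)$, with functions of $k$ acting by multiplication. For a unimodular symbol $u$, put $X=(1-P)uP$. Then

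$$S=\operatorname{tr}\eta(Y),\qquad Y=1-T^\dagger T=X^\dagger X,\qquad \eta(y)=f(\sqrt{1-y}).\tag{7}$$

The derivative $\eta'(y)=\operatorname{artanh}\sqrt{1-y}\,/(2\sqrt{1-y})$ is positive and decreasing, and

$$\eta'(y)=\tfrac14\ln(1/y)+O(1),\qquad\eta(y)=\tfrac y4\ln(1/y)+O(y).\tag{8}$$

Along a path of unimodular symbols,

$$dS=2\operatorname{Re}\operatorname{tr}[\Lambda\,du\,P],\qquad\Lambda=\eta'(Y)X^\dagger.\tag{9}$$

### B. Effect of a finite coordination number

Let $\alpha>1$ and $a=\alpha-1$. The expansion of $F=\zeta(\alpha)-\mathrm{Li}_\alpha(e^{ik})$ at $k=0$ [9] gives, for some $\beta>0$,

$$F=\begin{cases}a^{-1}\Gamma(1-a)(-ik)^a\,[1+O(|k|^\beta)],&1<\alpha<2,\\ -ik\ln(1/|k|)+O(|k|),&\alpha=2,\\ -ik\,\zeta(\alpha-1)\,[1+O(|k|^\beta)],&\alpha>2.\end{cases}\tag{10}$$

So $1/|F|$ is integrable only for $\alpha<2$. However, $\cos\theta=O(1/\ln|k|^{-1})$ at $\alpha=2$, and $\cos\theta=O(|k|^\beta)$ for $\alpha>2$. Therefore

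$$\big\langle(\cos\theta+|k|)/|F|\big\rangle<\infty\qquad\text{for every }\alpha>1.\tag{11}$$

The omitted couplings have total weight $\epsilon=\sum_{r>Z}r^{-\alpha}=a^{-1}Z^{-a}[1+O(1/Z)]$. We have

$$F_Z=F-\epsilon+E,\qquad E=\sum_{r>Z}r^{-\alpha}e^{ikr},\qquad|E|\le\epsilon\min\Big\{1,\frac C{Z|k|}\Big\},\tag{12}$$

where the last bound follows by summation by parts. Up to the small oscillating term $E$, the cutoff therefore lowers the field of the infinite-range chain by $2\epsilon/\zeta(\alpha)$.

Define $\delta=\theta_Z-\theta$ and $\chi=-\operatorname{Im}(1/F)=\sin\theta/|F|$. Then

$$|\delta|\le C\min\Big\{1,\frac\epsilon{|F|}\Big\},\qquad\delta=\epsilon\chi+O\Big(\frac{\epsilon}{Z|kF|}+\frac{\epsilon^2}{|F|^2}\Big).\tag{13}$$

Where $|F|\ge4\epsilon$, these follow by expanding $\delta=\operatorname{Im}\ln[1+(E-\epsilon)/F]$. Elsewhere they follow from $|\delta|<\pi$. We also have

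$$|\delta|\le CZ\epsilon\qquad(\alpha\ge2).\tag{14}$$

This is trivial at $\alpha=2$. For $\alpha>2$ it follows from $|E-\epsilon|\le|k|\sum_{r>Z}r^{1-\alpha}\le CZ\epsilon|k|$.

Finally,

$$\langle\delta^2\rangle=o(\epsilon)\qquad\text{for every }\alpha>1.\tag{15}$$

For $\alpha<2$ this is dominated convergence, since $\delta^2/\epsilon\le C/|F|$. For $\alpha=2$, splitting the integral at $|k|=1/(Z\ln Z)$ and using Eq. (13) gives $O(1/(Z\ln Z))$. For $\alpha>2$, splitting at $|k|=1/Z$ and using Eqs. (13) and (14) gives $O(Z\epsilon^2)$.

## III. Scaling of bipartite entanglement

### A. Fixed block size, $\alpha>1$

Let $S_\infty$ and $K$ be computed from $T[g]$. For every $M$, as $Z\to\infty$,

$$S-S_\infty=\begin{cases}\kappa_MZ^{1-\alpha}+o(Z^{1-\alpha}),&1<\alpha<2,\\[4pt] \dfrac{Q_M}{\pi}\dfrac{\ln\ln Z}{Z}+O(Z^{-1}),&\alpha=2,\\[8pt] \dfrac{Q_M\,Z^{1-\alpha}\ln Z}{\pi(\alpha-1)\zeta(\alpha-1)}+O(Z^{1-\alpha}),&\alpha>2,\end{cases}\tag{16}$$

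where

$$\kappa_M=-\frac1a\sum_{i,j}K_{ij}\,(ig\chi)_{i-j},\qquad Q_M=\sum_{i,j}K_{ij}.\tag{17}$$

To prove this, first let $\alpha<2$. By Eq. (13), $(g_Z-g)/\epsilon$ tends pointwise to $ig\chi$ and is bounded by the integrable function $C/|F|$. Its Fourier coefficients therefore converge, and Eq. (6) gives the first line.

Now let $\alpha\ge2$, so that $|F|\ge c|k|$ and $Z\epsilon\le C$. By Eq. (14), the region $|k|<1/Z$ contributes $O(\epsilon)$ to each Fourier coefficient of $g_Z-g$. On the remaining region, Eq. (13) gives

$$g_Z-g=i\epsilon g\chi+O\big(\epsilon/(Zk^2)\big),$$

and the error again integrates to $O(\epsilon)$.

Since $ig\sin\theta=g\cos\theta-1$, we have $ig\chi e^{-ink}=-1/|F|+O\big((\cos\theta+|k|)/|F|\big)$. By Eq. (11), for each fixed $n$,

$$(g_Z-g)_n=-\frac\epsilon\pi\int_{1/Z}^\pi\frac{dk}{|F|}+O(\epsilon).\tag{18}$$

The integral is $\ln\ln Z+O(1)$ at $\alpha=2$, and $\ln Z/\zeta(\alpha-1)+O(1)$ for $\alpha>2$. All entries of $T$ thus shift by the same amount at leading order. Equation (6) gives the other two lines, since the quadratic Taylor remainder is $o(\epsilon)$.

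The following facts about the amplitudes show when the rate in Eq. (16) is sharp.

1. **A single qubit.** With the magnetization $m=\langle\cos\theta\rangle\in(0,1)$,

$$\kappa_1=\frac{\operatorname{artanh}m}{a}\Big\langle\frac{\sin^2\theta}{|F|}\Big\rangle>0,\qquad Q_1=\operatorname{artanh}m>0.\tag{19}$$

2. **Large blocks.** For each $\alpha\in(1,2)$, $\kappa_M>0$ for all sufficiently large $M$ (Sec. III C).

3. **Any block.** For each $M$, $\kappa_M>0$ when $\alpha$ is close to $1$. The zeros of $\kappa_M$ in $(1,2)$, and of $Q_M$ in $(2,\infty)$, are isolated (Appendix B).

Already for $M=1$, then, $\gamma=\alpha-1$ exactly, and $Z(S-S_\infty)$ diverges at $\alpha=2$. For $\alpha>2$ the leading term has local exponent $\alpha-1-1/\ln Z$, so a fit over a finite window need not return the asymptotic value.

The same mechanism operates when the infinite-range chain is gapped. There $A(h/2-\tilde J_k)=\frac h2[\zeta(\alpha)-\epsilon]-\mathrm{Li}_\alpha(e^{ik})+E$, and $E/\epsilon\to0$ boundedly for $k\ne0$. For $M=1$ this gives

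$$S-S_\infty=\frac{\epsilon}{\zeta(\alpha)}\,h\,m'(h)\operatorname{artanh}m(h)+o(\epsilon),$$

with $m'>0$. The amplitude is negative only between $h=0$ and the zero of $m$. This agrees with the narrow window of reversed trend observed in Ref. [6].

### B. Strong long-range regime

For $0\le\alpha\le1$ the entropy tends to zero. For every $M$,

$$S\simeq\begin{cases}\tfrac14Mb_\alpha\,Z^{-1}\ln Z,&0\le\alpha<\frac12,\\[2pt] \tfrac1{32}M\,Z^{-1}\ln^2Z,&\alpha=\frac12,\\[2pt] \tfrac14(1-\alpha)^3w_M\,Z^{2\alpha-2}\ln Z,&\frac12<\alpha<1,\\[2pt] \tfrac14w_M\ln\ln Z/\ln^2Z,&\alpha=1.\end{cases}\tag{20}$$

The positive constants are

$$w_M=\sum_{r\ge1}\frac{\min(r,M)}{r^{2\alpha}},\qquad b_\alpha=\int_{\mathbb R}\frac{dq}{2\pi}\,|G(j(q))-1|^2,$$

with $G(z)=(1-z)/|1-z|$ and $j(q)=(1-\alpha)\int_0^1y^{-\alpha}e^{iqy}dy$.

The proof compares $S$ with $W=\operatorname{tr}Y$, as in Ref. [10]. The eigenvalues of $Y/W$ form a probability vector with Shannon entropy between $0$ and $\ln M$. Hence Eq. (8) gives

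$$S=\tfrac14W\,[\ln(1/W)+O(1)].\tag{21}$$

With $u=g_Z=G(\tilde J_k)$ we have

$$W=M(1-u_0^2)-\sum_{0<|n|<M}(M-|n|)\,u_n^2,\qquad1-u_0=\tfrac12\langle|u-1|^2\rangle.\tag{22}$$

Moreover, for $|z|\le1$,

$$|G(z)-1|\le2|z|,\qquad G(z)-1=-i\operatorname{Im}z+O(|z|^2).\tag{23}$$

*Case $\frac12<\alpha\le1$.* Here $A\to\infty$, and $A\tilde J_k\to\mathrm{Li}_\alpha(e^{ik})$ both pointwise and in $L^2$. By Eq. (23), $A(u-1)\to-i\operatorname{Im}\mathrm{Li}_\alpha(e^{ik})$ in $L^2$. The Fourier coefficients of this limit have modulus $|n|^{-\alpha}/2$ for $n\ne0$, so $A^2W\to w_M/2$. Thus $S\simeq\frac14w_MA^{-2}\ln A$, which gives the last two lines of Eq. (20).

*Case $\alpha\le\frac12$.* Splitting the sum at $r=1/|k|$ and summing the tail by parts gives

$$|\tilde J_k|\le C(1+Z|k|)^{\alpha-1}.$$

For $n\ne0$ it follows that $u_n=O(Z^{\alpha-1})$, with an extra factor $\ln Z$ at $\alpha=0$.

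For $\alpha<\frac12$, we have $\tilde J_{q/Z}\to j(q)$, and dominated convergence gives $Z\langle|u-1|^2\rangle\to b_\alpha$. For $\alpha=\frac12$, we have $\langle|\tilde J_k|^4\rangle=O(1/Z)$, so Eq. (23) gives

$$\langle|u-1|^2\rangle\simeq\tfrac12\sum_rJ_r^2\simeq\frac{\ln Z}{8Z}.$$

In both cases the sum in Eq. (22) is negligible, so $W\simeq M\langle|u-1|^2\rangle$. Equation (21) gives the first two lines.

The exponent changes at $\alpha=\frac12$, where $r^{-\alpha}$ ceases to be square summable. The same threshold appears in the general entanglement bounds of Ref. [11].

### C. Growing blocks

Let $1<\alpha<2$, and put $\phi=\pi a/2$. In Appendix A we prove that there is a continuous function $\Phi_\alpha$ on $[0,\infty)$ such that

$$S-S_\infty=\Big(\frac MZ\Big)^{\alpha-1}\Big[\Phi_\alpha\Big(\frac MZ\Big)+o(1)\Big]\qquad(M\to\infty),\tag{24}$$

uniformly for $M/Z\le x_0$, where $x_0$ is any fixed number. Its value at the origin is

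$$\Phi_\alpha(0)=\frac{\sin\phi\,\sin\pi a}{2\Gamma(1-a)}\int_{\mathbb R}ds\,\frac{1-\tanh\pi s}{\cosh^2\pi s}\,\eta'\Big(\frac{\sin^2\phi}{\cosh^2\pi s}\Big)\int_0^\infty\frac{dq}{q^a}\,\big|{}_1F_1(\tfrac12-is;1;iq)\big|^2.\tag{25}$$

This is finite, and it is strictly positive because the integrand is. Letting $Z\to\infty$ first in Eq. (24) yields

$$\kappa_M\simeq\Phi_\alpha(0)\,M^{\alpha-1}\qquad(M\to\infty).\tag{26}$$

The power law (1) therefore holds uniformly for $1\ll M\ll Z$, with $S$ lying above $S_\infty$. The function $\Phi_\alpha$ describes the departure from it when the block becomes comparable to the range.

## IV. Dynamics of bipartite entanglement

As in Ref. [6], we start from the fully polarized state and evolve with the critical Hamiltonian. The pseudospin of each mode pair precesses about the axis at angle $\theta_Z$.

Since $\omega_k$ is analytic and nonconstant on $(0,2\pi)$, the oscillating parts of the correlators vanish as $t\to\infty$, by the Riemann–Lebesgue lemma. Only the projection onto the axis survives (cf. Ref. [12]). Hence $S(t)$ converges to a limit $\overline S$, which is also its long-time average. It is given by Eq. (5) with the symbol

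$$\bar g_Z=e^{i\theta_Z}\cos\theta_Z=\tfrac12(1+e^{2i\theta_Z}).\tag{27}$$

Let $\alpha>1$. Since $|\bar g|<1$ on a set of positive measure, $\|T[\bar g]\|<1$. Let $\overline K$ be the corresponding matrix in Eq. (6). For every $M$,

$$\overline S-\overline S_\infty=\bar\kappa_MZ^{1-\alpha}+o(Z^{1-\alpha}),\qquad\bar\kappa_M=\frac1a\sum_{i,j}\overline K_{ij}\big\langle\chi\sin[2\theta-(i-j)k]\big\rangle.\tag{28}$$

Indeed, Taylor expansion gives

$$(\bar g_Z-\bar g)_n=-\langle\delta\sin(2\theta-nk)\rangle+O(\langle\delta^2\rangle).$$

The error is $o(\epsilon)$ by Eq. (15). In the main term, $|\sin(2\theta-nk)|\le2\cos\theta+|nk|$. Equations (11) and (13) then allow us to replace $\delta/\epsilon$ by $\chi$, by dominated convergence. Equation (6) proves Eq. (28). The factor $\cos\theta$ suppresses the soft modes, which removes the logarithms of Eq. (16).

For a single qubit the amplitude is positive:

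$$\bar\kappa_1=\frac2a\operatorname{artanh}\langle\cos^2\theta\rangle\,\Big\langle\frac{\sin^2\theta\cos\theta}{|F|}\Big\rangle>0.\tag{29}$$

The same holds for the entropy density. The Avram–Parter theorem [13] states that, for a bounded symbol $u$ and continuous $f$, the mean of $f$ over the singular values of $T[u]$ tends to $\langle f(|u|)\rangle$. Thus $\bar s_Z=\lim_{M\to\infty}\overline S/M=\langle f(\cos\theta_Z)\rangle$.

The derivative of $f(\cos\theta)$ is $\sin\theta\operatorname{artanh}(\cos\theta)$, which is continuous and bounded in modulus by $C\cos\theta$. So $|f(\cos\theta_Z)-f(\cos\theta)|\le C(|\delta|\cos\theta+\delta^2)$, and the same argument gives

$$\bar s_Z-\bar s_\infty\simeq\frac{Z^{1-\alpha}}{a}\Big\langle\frac{\sin^2\theta\,\operatorname{artanh}(\cos\theta)}{|F|}\Big\rangle>0.\tag{30}$$

For $\alpha\le1$, the proof in Sec. III B applies with $u=\bar g_Z$. The function $G\operatorname{Re}G$ also obeys Eq. (23), and the only change in Eq. (22) is that $1-u_0=\langle\sin^2\theta_Z\rangle$. Hence $\overline S$ obeys Eq. (20) after the replacements

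$$b_\alpha\to\int_{\mathbb R}\frac{dq}{\pi}\,[\operatorname{Im}G(j(q))]^2,\qquad\tfrac1{32}\to\tfrac1{16},\qquad w_M\to w_M+M\zeta(2\alpha).$$

## V. Conclusion

We have derived the large-$Z$ behavior of the critical block entropy for all $\alpha\ge0$, both in the ground state and after a quench. For $\alpha>1$, the cutoff acts as a field shift of order $Z^{1-\alpha}$, and the response to this shift produces the logarithms at $\alpha\ge2$. This replaces the fitted exponent of Ref. [6] by $\alpha-1$. We have also settled the strong long-range regime for fixed blocks, and obtained a scaling function of $M/Z$ in the weak long-range regime.

We have not proved that the amplitudes are positive for every pair $(M,\alpha)$ with $\alpha>1$. The signs of $Q_M$ and $\bar\kappa_M$ for $M\ge2$, and of $\kappa_M$ for intermediate $M$, remain open. So does monotonicity of $S$ at every finite $Z$.

## Appendix A: Joint scaling in $M$ and $Z$

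Let $1<\alpha<2$ and $x=M/Z\le x_0$. Constants here depend only on $\alpha$ and $x_0$, and $\|\cdot\|_1$ denotes the trace norm.

The symbols $g_\tau=e^{i(\theta+\tau\delta)}$, $0\le\tau\le1$, all jump at $k=0$. By Eq. (9),

$$S-S_\infty=2\operatorname{Re}\int_0^1d\tau\,\operatorname{tr}[\Lambda_\tau\psi P],\qquad\psi=ig_\tau\delta.\tag{A1}$$

We use a dyadic decomposition in momentum, in the spirit of the multiscale estimates of Ref. [14]. Choose a smooth $\rho\ge0$, supported in $[\frac12,2]$, with $\sum_{n\in\mathbb Z}\rho(2^{-n}y)=1$ for $y>0$. Put $\rho_n=\rho(2^{1-n}M|\sin(k/2)|)$.

On the support $I_n$ of $\rho_n$, $|k|$ is comparable to $\ell=2^n/M$. By Eqs. (10) and (13),

$$|\psi|\le C(Z\ell)^{-a}=Cx^a2^{-na}\quad\text{on }I_n.\tag{A2}$$

### 1. A uniform bound

We claim that

$$x^{-a}\big|\operatorname{tr}[\Lambda_\tau\rho_n\psi P]\big|\le C\begin{cases}(1+|n|)\,2^{n(1-a)},&n\le0,\\ 2^{-na},&n>0.\end{cases}\tag{A3}$$

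The right side is summable over $n$.

First, any bounded $u$ supported in $I_n$ satisfies the Birman–Solomyak type bound [15]

$$\|uP\|_1\le C\sup|u|\,\max\{2^{n/2},2^n\}.\tag{A4}$$

To see this, take an arc $I$ with center $k_0$ and length $|I|\le1/M$. Expand $e^{i(k-k_0)j}$, $1\le j\le M$, in powers of $k-k_0$. This writes $1_IP$ as a sum over $p\ge0$ of rank-one operators with norms at most $\sqrt{M|I|}/p!$. Covering $I_n$ by such arcs proves Eq. (A4).

*Shells with $n\le0$.* We have $X^\dagger=Pg_\tau^*-Pg_\tau^*P$, and $g_\tau^*$ commutes with $1_{I_n}$. Hence $\|X^\dagger1_{I_n}\|\le2\|P1_{I_n}\|\le C2^{n/2}$. Splitting the spectrum of $Y$ at $2^n$ and using Eq. (8),

$$\|\Lambda_\tau1_{I_n}\|\le\sup_{y\le2^n}\sqrt y\,\eta'(y)+\eta'(2^n)\,\|X^\dagger1_{I_n}\|\le C(1+|n|)2^{n/2}.$$

Together with Eqs. (A2) and (A4), this gives the first line of Eq. (A3).

*Shells with $n>0$.* Here we use $\|\Lambda_\tau\|\le\sup_y\sqrt y\,\eta'(y)\le C$. Fix $L$ so large that $Z\ell\ge L$ implies $|F|\ge4\epsilon$ on $I_n$. If $Z\ell<L$, then $2^n<Lx_0$, and Eqs. (A2) and (A4) suffice.

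If $Z\ell\ge L$, let $\psi^0$ be $\psi$ with $\delta$ replaced by $\operatorname{Im}\ln(1-\epsilon/F)$. By Eq. (12), $|\psi-\psi^0|\le C(Z\ell)^{-a-1}$ on $I_n$. By Eq. (A4), this difference contributes at most

$$C(Z\ell)^{-a-1}2^n=Cx^{1+a}2^{-na}\le Cx_0\,x^a2^{-na}.$$

It remains to treat $u=\rho_n\psi^0$. The polylogarithm expansion gives $|F^{(p)}|\le C|k|^{a-p}$, so $|u^{(p)}|\le C(Z\ell)^{-a}\ell^{-p}$ for $p=0,1,2$.

Now $\Lambda_\tau=\Lambda_\tau(1-P)$, and $(1-P)uP$ consists of two submatrices of the Hankel matrices $(u_{\pm(i+j+1)})_{i,j\ge0}$. Peller's theorem [16] bounds the trace norm of each by

$$C\int_0^\pi\frac{dy}{y^2}\,\big\langle|u(\cdot+y)-2u+u(\cdot-y)|\big\rangle.$$

The average is at most $C(Z\ell)^{-a}\min\{\ell,y^2/\ell\}$, so the integral is at most $C(Z\ell)^{-a}$. This proves Eq. (A3).

### 2. The limit

Take any sequence with $M\to\infty$ and $x\to x_*\in[0,x_0]$, and put $q=Mk$. For $q\ne0$ we have $\theta\to-\phi\operatorname{sgn}q$ and $x^{-a}\delta\to d_{x_*}(q)$, where

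$$d_x(q)=x^{-a}\Big[\arg\int_0^1\frac{1-e^{iqy/x}}{y^\alpha}\,dy+\phi\operatorname{sgn}q\Big],\qquad d_0(q)=-\frac{\sin\phi}{\Gamma(1-a)}\frac{\operatorname{sgn}q}{|q|^a}.\tag{A5}$$

For $x_*>0$ this follows from the convergence of the Riemann sum $Z^aF_Z(q/M)$. For $x_*=0$ it follows from Eqs. (10) and (13).

Embed $\ell^2(\mathbb Z)$ isometrically in $L^2(\mathbb R,dq/2\pi)$ by $v\mapsto M^{-1/2}\sum_jv_je^{iqj/M}$, restricted to $|q|\le\pi M$. The kernel of $P$ converges locally uniformly to $\int_0^1e^{i(q-q')y}dy$. This is the kernel of the projection $P_\infty$ onto the spatial interval $[0,1]$. Weak convergence of projections to a projection is strong, so $P\to P_\infty$ strongly.

The symbols $g_\tau$ converge boundedly to $g_\tau^\infty=\exp[i(-\phi\operatorname{sgn}q+\tau x_*^ad_{x_*})]$. Hence $X$ and $X^\dagger$ converge strongly. The function $y\,\eta'(y^2)$ is continuous on $[-1,1]$ and is a uniform limit of odd polynomials. Therefore $\Lambda_\tau$ converges strongly to an operator $\Lambda^\infty_\tau$.

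For a bounded $q$-interval $I$, we also have $1_IP\to1_IP_\infty$ in trace norm. To see this, expand $e^{iqj/M}$ in powers of $q$, as for Eq. (A4). The series of rank-one operators converges in trace norm uniformly in $M$. Each term converges because the embedded vectors $M^{-1/2}(j/M)^p$ converge weakly and their norms converge.

By Eq. (A2), the trace for each shell thus converges. Equation (A3) and dominated convergence show that $x^{-a}(S-S_\infty)$ tends to

$$\Phi_\alpha(x_*)=2\operatorname{Re}\sum_n\int_0^1d\tau\,\operatorname{tr}\big[\Lambda^\infty_\tau\,\rho(2^{-|\!|\,n}|q|)\,ig^\infty_\tau d_{x_*}P_\infty\big],\tag{A6}$$

where the cutoff is the limit of $\rho_n$, namely $\rho(2^{-n}|q|)$.

This limit holds along every such sequence and depends only on $x_*$. A diagonal argument then gives continuity of $\Phi_\alpha$, and compactness gives the uniformity in Eq. (24).

### 3. The value at $x=0$

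Here $g_\tau^\infty=\cos\phi-i\sin\phi\operatorname{sgn}q$ for all $\tau$. Let $\Sigma=P_\infty\operatorname{sgn}(q)P_\infty$ and $\lambda=\sin\phi/\Gamma(1-a)$. Then

$$Y=\sin^2\!\phi\,(1-\Sigma^2),\qquad X^\dagger=i\sin\phi\,(P_\infty\operatorname{sgn}q-\Sigma),$$

$$ig_\tau^\infty d_0=-\lambda|q|^{-a}(\sin\phi+i\cos\phi\operatorname{sgn}q).$$

The half-lines $q>0$ and $q<0$ contribute equally to Eq. (A6), by complex conjugation. Thus

$$\Phi_\alpha(0)=2\lambda\sin2\phi\,\sum_n\operatorname{tr}\big[\eta'(Y)(1-\Sigma)B_n\big],\tag{A7}$$

where $B_n=P_\infty1_{q>0}\,\rho(2^{-n}q)\,q^{-a}P_\infty\ge0$. The unbounded factor $\eta'(Y)$ is handled by spectral cutoffs and monotone convergence, since all terms are nonnegative.

The operator $\Sigma$ is the finite Hilbert transform. It has simple absolutely continuous spectrum, with eigenvalue $\tanh\pi s$ on the complete, delta-normalized family [17]

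$$\varphi_s(y)=(2\pi)^{-1/2}\,y^{-1/2-is}(1-y)^{-1/2+is},\qquad0<y<1,\quad s\in\mathbb R.$$

Casini and Huerta [18] used these functions for perturbative entropy calculations. Euler's integral gives

$$\int_0^1\varphi_s(y)e^{iqy}dy=\frac{\sqrt{\pi/2}}{\cosh\pi s}\,{}_1F_1(\tfrac12-is;1;iq).$$

Evaluating Eq. (A7) in this basis and summing over $n$ gives Eq. (25). Finiteness follows from Eq. (A3).

## Appendix B: Zeros of the amplitudes

Fix $M$. The first and third lines of Eq. (10) hold locally uniformly for complex $\alpha$ near $(1,2)$ and near $(2,\infty)$. In small complex neighborhoods of these intervals, $F$ has no zeros with $k\ne0$. The functions

$$g=[F(k)/F(-k)]^{1/2},\qquad\chi=\tfrac i2\,[1/F(k)-1/F(-k)]$$

therefore continue analytically in $\alpha$. The first is locally uniformly bounded, and the second has an integrable bound near $(1,2)$.

Since $\|T[g]\|<1$, it follows that $\kappa_M$ is real analytic on $(1,2)$ and $Q_M$ is real analytic on $(2,\infty)$. It remains to show that neither vanishes identically.

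### 1. $\kappa_M$ near $\alpha=1$

Write $\zeta=\zeta(\alpha)\to\infty$ and $\vartheta=-\operatorname{Im}\mathrm{Li}_1(e^{ik})$. Equation (23) gives $\zeta(g-1)\to i\vartheta$ in $L^2$. Also,

$$\zeta^2g\chi=-g\,(\zeta/|F|)^2\operatorname{Im}\mathrm{Li}_\alpha(e^{ik})\to\vartheta$$

pointwise.

This convergence also holds in $L^2$. The function $\operatorname{Im}\mathrm{Li}_\alpha(e^{ik})$ is uniformly bounded for $\alpha\ge1$. Keeping only the terms $r\ge r_0=\lfloor1/|k|\rfloor+1$ in $\operatorname{Re}F$ and summing by parts gives $\operatorname{Re}F\ge r_0^{-a}(a^{-1}-\pi)$. So $\zeta/|F|\le C|k|^{-a}$ uniformly for small $a$, which supplies the domination.

Consequently both $\zeta X$ and $\zeta^2(1-P)ig\chi P$ converge in Hilbert–Schmidt norm to $X_0=(1-P)i\vartheta P\neq0$. Equations (8) and (9) give

$$a\kappa_M=2\operatorname{Re}\operatorname{tr}[\Lambda\,ig\chi P]=\zeta^{-3}\ln\zeta\,\big[\operatorname{tr}X_0^\dagger X_0+o(1)\big].$$

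This is positive for $\alpha$ near $1$.

### 2. $Q_M$ at large $\alpha$

With $D_r=\sum_{l=0}^{r-1}e^{ilk}$, we have $F=(1-e^{ik})\big(1+\sum_{r\ge2}r^{-\alpha}D_r\big)$. Hence

$$g=g^{\rm I}\exp\Big[i\operatorname{Im}\ln\Big(1+\sum_{r\ge2}r^{-\alpha}D_r\Big)\Big],\qquad g^{\rm I}_n=\frac1{\pi(\frac12-n)},$$

where $g^{\rm I}$ is the nearest-neighbor Ising symbol.

Let $\mathbf 1$ be the all-ones vector. Then $Q_M=\mathbf 1^{\mathsf T}\operatorname{artanh}(TR)\mathbf 1$, which is analytic in $T$ near $T[g^{\rm I}]$. Since $|D_r|\le r$, expanding gives an absolutely convergent Dirichlet series $Q_M=\sum_{l\ge1}c_l\,l^{-\alpha}$ for large $\alpha$.

For a prime $p$, only the term linear in $p^{-\alpha}$ contributes to $c_p$. Thus $c_p$ is the derivative of $Q_M$ at $T[g^{\rm I}]$ in the direction $T[ig^{\rm I}\operatorname{Im}D_p]$. The entries of this matrix are

$$\tfrac12\sum_{l=1}^{p-1}\big(g^{\rm I}_{n-l}-g^{\rm I}_{n+l}\big)=\frac{\ln p}\pi+O(1),\qquad|n|<M.$$

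Let $\mu_i$ and $v_i$ be the eigenvalues and orthonormal eigenvectors of $T[g^{\rm I}]R$. The derivative of $Q_M$ in the direction $\mathbf 1\mathbf 1^{\mathsf T}$ is

$$\sum_{i,j}(\mathbf 1\cdot v_i)^2(\mathbf 1\cdot v_j)^2\,\frac{\operatorname{artanh}\mu_i-\operatorname{artanh}\mu_j}{\mu_i-\mu_j}\ge M^2,$$

where the quotient is read as a derivative when $\mu_i=\mu_j$. Hence $c_p>0$ for large primes $p$. By uniqueness of Dirichlet series, $Q_M$ does not vanish identically.
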